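\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\I{\mathcal{I}}
\def\a{\alpha}
\def\d{\delta}
\def\D{\Delta}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\hgt{{\rm ht}}

\title{On a short proof of Shkredov's girth--free theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We give a short proof of Shkredov's girth--free variant of the Bourgain--Gamburd machine. The counting of matrices in cosets of subgroups is replaced by one Cauchy--Schwarz estimate on the complex projective line and one resultant. The argument also applies to much sparser sets, which answers a question of Shkredov.
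}

\section{Introduction}

Let $p$ be a prime and let $\mu$ be a probability measure on $\SL_2(\F_p)$. The method of Bourgain and Gamburd \cite{BG} gives a spectral gap for $\mu$ once it is known that a suitable convolution power of $\mu$ has small mass on all cosets of proper subgroups. The passage from this non--concentration property to the gap is the same in all applications, and it rests on Helfgott's growth theorem \cite{H}. Non--concentration itself has to be proved for each $\mu$. In \cite{BG} it is derived from a lower bound for the girth, and the same route is taken in the work \cite{MMS} on Zaremba's conjecture.

Shkredov \cite[Theorem 3]{S} obtained the following incidence theorem, in which no girth bound is available. Here $[N]=\{1,\dots,N\}$, matrices act by M\"obius transformations, and a map is {\it non--linear} if its lower left entry is non--zero.

\begin{theorem}\label{t:S}
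There is an absolute constant $c_0>0$ such that for every $\d\in(0,1]$ the following holds with some $\kappa=\kappa(\d)>0$. If $N\le p^{c_0\d}$ is sufficiently large, $S\subseteq[N]^2$ has at least $N^{1+\d}$ elements and $g\in\SL_2(\F_p)$ is non--linear, then for all $A,B\subseteq\F_p$ the number $\I$ of solutions to
\begin{equation}\label{f:eq}
    g(\a+a)=\beta+b\,,\qquad (\a,\beta)\in S,\ a\in A,\ b\in B
\end{equation}
satisfies
\[
    \left|\I-\frac{|S||A||B|}{p}\right|\ll_g\sqrt{|A||B|}\,|S|^{1-\kappa}\,.
\]
\end{theorem}

The general form of this result, \cite[Theorem 9]{S}, concerns compositions of $k$ non--linear maps with shifts. The main part of its proof is the non--concentration estimate. There one counts integer matrices in a coset, using free subgroups and continued fractions, then a determinant identity and the divisor bound for Borel subgroups, and finally an elimination for dihedral subgroups.

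We prove both results without any of these computations. For $k=1$ we get the following statement, in which the dependence on $g$ is explicit.

\begin{theorem}\label{t:intr}
Let $\d\in(0,1]$, $N\le p$, $S\subseteq[N]^2$ and $A,B\subseteq\F_p$. Let $g\in\SL_2(\F_p)$ have lower left entry $c\ne0$, and write $c^2\equiv r/s\pmod p$ with integers $|r|,|s|\le L$. Suppose that either\\
$1)~$ $|S|\ge N^{1+\d}$, or\\
$2)~$ $N\le p^{1/60}$, and each horizontal or vertical line contains at most $|S|N^{-\d}$ points of $S$.\\
Then for some $\kappa=\kappa(\d)>0$ the number $\I$ of solutions to \eqref{f:eq} satisfies
\[
    \left|\I-\frac{|S||A||B|}{p}\right|\le 8L\sqrt{|A||B|}\,|S|^{1-\kappa}\,.
\]
\end{theorem}

The first case contains Theorem \ref{t:S}. The second one answers the question posed in \cite[Section 3]{S}, whether $|S|\ge N^\d$ is enough (see Corollary \ref{c:question}).

The idea is easiest to see for $gx=-1/x$. If $(\a+x)(\beta+y)=-1$ in $\C$, then one of the two factors has modulus at most one. So either $x$ almost determines $\a$, or $y$ almost determines $\beta$. By the Cauchy--Schwarz inequality, the averaging operator of our maps on $\ell^2(\P^1(\C))$ has small norm. Operator norms are submultiplicative, so a long product of the maps is very unlikely to fix a given complex point, and we never need to know which products coincide. A resultant carries this information to characteristic $p$. That is enough, because every proper subgroup of $\SL_2(\F_p)$ fixes a point up to a bounded index.

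We quote three general facts about $\SL_2(\F_p)$: Dickson's list of subgroups, the Frobenius bound, and the flattening lemma of \cite{BG}. They are stated in Section \ref{sec:def}. The last one is deep, and we do not reprove it. All three are also needed in \cite{S}, where they serve the same purpose. No result of \cite{S} is used.

Several of the ideas have earlier sources. Bounding the norm of an average by a ping--pong partition goes back to Powers \cite{P}. The closest work is that of Becker and Breuillard \cite{BB1}, who derive non--concentration from the norms of quasi--regular representations by means of a ``ping--pong lemma with overlaps'', and apply this to finite groups in \cite{BB2}. Our Lemma \ref{l:norm} is an elementary estimate of the same kind. Lifting short products to characteristic zero is a part of the method of \cite{BG} and is also used in \cite{S}. The largest number of points of $S$ on a horizontal or vertical line appears as a parameter in \cite{RW} and \cite{S}.

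\section{Definitions}
\label{sec:def}

We write $(ab|cd)$ for the matrix with rows $(a,b)$ and $(c,d)$, and $u_t$ for the shift $x\to x+t$. M\"obius maps always act on the whole projective line, so $\infty$ is allowed as an intermediate value of a composition.

Let $\G$ be the group of M\"obius maps given by integer matrices whose determinant is a non--zero square modulo $p$. It acts on $\P^1(\C)$. Reduction modulo $p$ is a homomorphism of $\G$ onto $\PSL_2(\F_p)$, and thus $\G$ acts on $\P^1(\overline{\F}_p)$ and on $\P^1(\F_p)$ as well. The {\it height} $\hgt(h)\ge1$ of $h\in\G$ is the least Euclidean operator norm of such a matrix representing $h$. The entries of this matrix are at most $\hgt(h)$ in modulus. A $2\times2$ matrix and its adjugate have the same norm, so
\[
    \hgt(hh')\le\hgt(h)\hgt(h')\,,\qquad \hgt(h^{-1})=\hgt(h)\,,\qquad \hgt(u_t)\le1+|t|\,.
\]
The height of $g\in\SL_2(\F_p)$ is the least height of an element of $\G$ that reduces to the map $g$. If $g$ is the reduction of a fixed integer matrix, then its height is bounded independently of $p$.

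All measures are finitely supported probability measures. We put $\check\nu(h)=\nu(h^{-1})$, denote convolution by $*$, and call $\nu$ symmetric if $\check\nu=\nu$. A measure $\nu$ on $\G$ defines the averaging operator
\[
    T_\nu f(x)=\sum_h\nu(h)f(h^{-1}x)\,,\qquad T_{\nu*\sigma}=T_\nu T_\sigma\,,\qquad T_{\check\nu}=T_\nu^*\,.
\]
Let $\|\nu\|_\C$ be its norm on $\ell^2(\P^1(\C))$, taken with the {\it counting} measure. Let $\|\nu\|_{(p)}$ be its norm on the functions of mean zero in $\ell^2(\P^1(\F_p))$. For either norm and all $l\ge1$ one has
\begin{equation}\label{f:power}
    \|(\check\nu*\nu)^{*l}\|=\|\nu\|^{2l}\,.
\end{equation}
We measure concentration modulo $p$ by
\[
    \rho(\nu)=\max_{\xi,\eta\in\P^1(\overline{\F}_p)}\nu\{h~:~h\xi=\eta\}\,.
\]
The quantities $\|\nu\|_{(p)}$ and $\rho(\nu)$ depend only on the image of $\nu$ in $\PSL_2(\F_p)$, and we use them for measures on $\SL_2(\F_p)$ too.

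Here are the three quoted facts, in which $p\ge5$.

\medskip
\noindent{\bf (A)} (Dickson, see \cite[Chapter 3, \S6]{Su}.) A proper subgroup of $\SL_2(\F_p)$ has order at most $120$, or lies in a Borel subgroup, or lies in the normalizer of a maximal torus. In particular, it has a subgroup of index at most $120$ which fixes a point of $\P^1(\overline{\F}_p)$.

\medskip
\noindent{\bf (B)} (Frobenius, see \cite[Section 1.3]{T}.) Every non--trivial irreducible complex representation of $\SL_2(\F_p)$ has dimension at least $(p-1)/2$.

\medskip
\noindent{\bf (C)} (Flattening, \cite[Proposition 2]{BG}; this form is \cite[Lemma 3]{B} with $K=p^\gamma$.) For every $\gamma\in(0,1/10)$ there is $\eps>0$ such that the following holds for all sufficiently large $p$. Let $\nu$ be a symmetric measure on $\SL_2(\F_p)$ with $\nu(xH)<p^{-\gamma}$ for all cosets $xH$ of proper subgroups. If $\|\nu\|_2>p^{-3/2+\gamma}$, then $\|\nu*\nu\|_2<p^{-\eps}\|\nu\|_2$. Here $\|\nu\|_2^2=\sum_h\nu(h)^2$.

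\section{On non--concentration and the spectral gap}
\label{sec:proof}

Let $g_1,\dots,g_k\in\G$ be non--linear modulo $p$ and of height at most $L$, and let $S\subseteq[N]^{k+1}$ be non--empty. For $\a=(\a_0,\dots,\a_k)\in S$ put
\[
    h_\a=u_{\a_k}g_ku_{\a_{k-1}}\dots u_{\a_1}g_1u_{\a_0}\,.
\]
Let $\mu$ be the distribution of $h_\a$ when $\a$ is uniform on $S$. Let $\D=\D(S)$ be the largest number of points of $S$ that share the value of one coordinate. We begin with the estimate in characteristic zero.

\begin{lemma}\label{l:norm}
One has $\|\mu\|_\C\le8kL\sqrt{\D/|S|}$.
\end{lemma}
\begin{proof}
Put $R=4L$ and $D=\{z\in\C:|z|\le R\}$. Each $g_j=(ab|cd)$ maps $\P^1(\C)\setminus D$ into $D$. Indeed, $|c|\ge1$, so $|g_j\infty|\le L$, and for $|z|>R$ we have $|az+b|\le2L|z|$ and $|cz+d|\ge|z|/2$. A shift $u_t$ with $t>2R$ maps $D$ into its complement. Following the point $x$ through the product $h_\a$, we see that every pair $(\a,x)\in S\times\P^1(\C)$ satisfies at least one of the conditions
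\[
    {\rm (i)}~~x+\a_0\in D\,,\qquad {\rm (ii)}~~h_\a x-\a_k\in D\,,\qquad {\rm (iii)}~~\a_j\le2R\ \mbox{ for some }0<j<k\,.
\]
It suffices to estimate
\[
    |S|\langle T_\mu f,\varphi\rangle=\sum_{\a\in S}\sum_xf(x)\varphi(h_\a x)
\]
for non--negative unit vectors $f,\varphi\in\ell^2(\P^1(\C))$. For a fixed $x$, condition (i) leaves at most $2R+1\le R^2$ values of $\a_0$, and hence at most $R^2\D$ points $\a\in S$. By the Cauchy--Schwarz inequality, these pairs contribute at most
\[
    \Big(R^2\D\sum_xf(x)^2\Big)^{1/2}\Big(\sum_{\a\in S}\sum_x\varphi(h_\a x)^2\Big)^{1/2}=R\sqrt{\D|S|}\,.
\]
After the substitution $y=h_\a x$ the same bound applies to the pairs with (ii). Condition (iii) holds for at most $2R(k-1)\D$ points $\a$, and each of them contributes at most one. Since $\D\le|S|$, the total is at most $2Rk\sqrt{\D|S|}$.
\end{proof}

The next lemma transfers such a bound to characteristic $p$.

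\begin{lemma}\label{l:transfer}
Let $p>20^5$, and let $\nu$ be a measure on $\G$ supported on elements of height at most $p^{1/10}$. Then $\rho(\nu)\le\sqrt2\,\|\nu\|_\C$.
\end{lemma}
\begin{proof}
Take $\xi,\eta\in\P^1(\overline{\F}_p)$. Put $\sigma=\check\nu*\nu$, and let $E$ be the set of elements in the support of $\sigma$ that fix $\xi$. If $h\xi=h'\xi=\eta$, then $h^{-1}h'$ fixes $\xi$, and therefore
\[
    \nu\{h:h\xi=\eta\}^2\le\sigma(E)\,.
\]
Represent each $h\in E$ by a matrix $(ab|cd)$ with entries at most $p^{1/5}$ in modulus. The fixed points of $h$, both over $\C$ and over $\overline{\F}_p$, are the zeros of the form
\[
    Q_h=q_0X^2+q_1XY+q_2Y^2:=cX^2+(d-a)XY-bY^2\,.
\]
For $h,h'\in E$ the forms $Q_h$, $Q_{h'}$ have the common zero $\xi$, so $p$ divides their resultant
\[
    (q_0q'_2-q'_0q_2)^2-(q_0q'_1-q'_0q_1)(q_1q'_2-q'_1q_2)\,.
\]
This integer is at most $20p^{4/5}<p$ in modulus, so it is zero. Thus any two elements of $E$ have a common fixed point in $\P^1(\C)$.

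It follows that there are $z_1,z_2\in\P^1(\C)$ such that every element of $E$ fixes $z_1$ or $z_2$. Namely, take the (at most two) fixed points of one non--identity element of $E$, or arbitrary points if there is no such element. Writing $1_z$ for the indicator function of $z$, we obtain
\[
    \sigma(E)\le\sum_{i=1}^2\langle T_\sigma1_{z_i},1_{z_i}\rangle=\sum_{i=1}^2\|T_\nu1_{z_i}\|^2\le2\|\nu\|_\C^2\,,
\]
and the lemma follows.
\end{proof}

The last lemma is the standard part of the machine \cite{BG}, which ends with the multiplicity argument of Sarnak and Xue \cite{SX}. We include its deduction from (A)--(C).

\begin{lemma}\label{l:machine}
For every $\gamma>0$ there are $\zeta\in(0,1)$ and $p_0$ such that for $p>p_0$ any measure $\nu$ on $\G$ with $\rho(\nu)\le p^{-\gamma}$ satisfies $\|\nu\|_{(p)}\le p^{-\zeta}$.
\end{lemma}
\begin{proof}
We may assume that $\gamma\le1/10$. Reduce $\nu$ modulo $p$ and regard it as a measure on $\SL_2(\F_p)$, dividing the mass of each map equally between its two matrices. By (A), a coset $xH$ of a proper subgroup is covered by at most $120$ sets of the form $\{h:h\xi=\eta\}$. Hence $\nu(xH)<p^{-\gamma/2}$ for large $p$. The symmetric measures $\nu_j=(\check\nu*\nu)^{*2^j}$, $j\ge0$, are averages of left translates of $\nu$, so they satisfy the same bound.

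Let $\eps$ be given by (C) for $\gamma/2$, and put $J=\lceil2/\eps\rceil$. There is $j\le J$ with $\|\nu_j\|_2\le p^{-5/4}$, since otherwise $J$ applications of (C) would give $p^{-5/4}<\|\nu_J\|_2\le p^{-2}$. The functions of mean zero on $\P^1(\F_p)$ contain no non--zero invariant vector. So \eqref{f:power}, (B) and the Parseval identity on $\SL_2(\F_p)$ give
\[
    \frac{p-1}{2}\,\|\nu\|_{(p)}^{2^{j+2}}=\frac{p-1}{2}\,\|\nu_j\|_{(p)}^2\le|\SL_2(\F_p)|\,\|\nu_j\|_2^2\le p^{1/2}\,.
\]
Thus we can take $\zeta=2^{-J-4}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
For every $\d\in(0,1]$ there is $\kappa=\kappa(\d)>0$ with the following property. Let $g_1,\dots,g_k\in\SL_2(\F_p)$ be non--linear maps of height at most $L$, and let $S\subseteq[N]^{k+1}$, where
\begin{equation}\label{cond:main}
    N\le p^{1/(60k)}\,,\qquad \D(S)\le|S|N^{-k\d}\,.
\end{equation}
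Then for all $A,B\subseteq\F_p$ the number $\I$ of triples $(\a,a,b)\in S\times A\times B$ with $h_\a a=b$ satisfies
\begin{equation}\label{f:main}
    \left|\I-\frac{|S||A||B|}{p}\right|\le(8L)^k\sqrt{|A||B|}\,|S|^{1-\kappa}\,.
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $S,A,B$ are non--empty. Lift the maps $g_j$ to elements of $\G$ of height at most $L$. Denote the left--hand side of \eqref{f:main} by $\theta|S|\sqrt{|A||B|}$. Both $\I$ and $|S||A||B|/p$ lie between $0$ and $|S|\min\{|A|,|B|\}$, so $\theta\le1$. Also, $\I=|S|\langle T_\mu1_A,1_B\rangle$ on $\P^1(\F_p)$. Subtracting the means from $1_A$ and $1_B$, we see that $\I$ differs from $|S||A||B|/(p+1)$ by at most $\|\mu\|_{(p)}|S|\sqrt{|A||B|}$. Hence
\begin{equation}\label{f:theta}
    \theta\le\|\mu\|_{(p)}+p^{-1}\,.
\end{equation}

Let $p_1=p_1(\d)$ be large, and let $\kappa\le\d/8$ satisfy $p_1^{2\kappa}\le8$. If $p\le p_1$ or $N^{\d/4}\le8L$, then $|S|^\kappa\le N^{2k\kappa}\le(8L)^k$, and \eqref{f:main} follows from $\theta\le1$. So suppose that $p>p_1$ and $N^{\d/4}>8L$, and put $M=N^{3k}\le p^{1/20}$. By \eqref{cond:main} and Lemma \ref{l:norm},
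\[
    \hgt(h_\a)\le L^k(2N)^{k+1}\le M\,,\qquad \|\mu\|_\C\le(8L)^kN^{-k\d/2}\le M^{-\d/12}\,.
\]
Let $l\ge1$ be the largest integer with $M^{2l}\le p^{1/10}$. Then $M^{2l}>p^{1/20}$. The measure $\nu=(\check\mu*\mu)^{*l}$ is supported on elements of height at most $p^{1/10}$, so Lemma \ref{l:transfer} and \eqref{f:power} give
\[
    \rho(\nu)\le\sqrt2\,\|\mu\|_\C^{2l}\le\sqrt2\,p^{-\d/240}\le p^{-\d/250}\,.
\]
By Lemma \ref{l:machine} there is $\zeta=\zeta(\d)\in(0,1)$ such that
\[
    \|\mu\|_{(p)}^{2l}=\|\nu\|_{(p)}\le p^{-\zeta}\le M^{-2l\zeta}\,.
\]
Since $|S|\le M\le p$, formula \eqref{f:theta} yields $\theta\le2|S|^{-\zeta}$. This is \eqref{f:main} if we also take $\kappa\le\zeta$.
\end{proof}

Theorem \ref{t:main} contains \cite[Theorem 9]{S}. That theorem assumes $N\le p^{c_0\d/k}$, $|S|\ge N^{k(1+\d)}$ and $\D(S)\le|S|^{\d_*}$ for some $\d_*<1$, and it asserts \eqref{f:main} with a constant depending on $g_1,\dots,g_k$ and with $\kappa=\kappa(\d,\d_*)$. As $\D(S)\le N^k$ for every $S$, the first two assumptions with $c_0=1/60$ already imply \eqref{cond:main}.

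\section{Some consequences}
\label{sec:cons}

For sets as large as those in \cite{S}, the restriction on $N$ can be removed.

\begin{corollary}\label{c:large}
Theorem \ref{t:main} remains true if \eqref{cond:main} is replaced by the conditions $N\le p$ and $|S|\ge N^{k(1+\d)}$.
\end{corollary}
\begin{proof}
By the last paragraph we may assume that $N>p^{1/(60k)}$. As before, bounded $p$ are covered by $\theta\le1$. Consider the equation $h_\a\xi=\eta$ with $\xi,\eta\in\P^1(\overline{\F}_p)$. If $\eta\ne\infty$, then $\a_k$ is determined by the other coordinates. If $\eta=\infty$, then $u_{\a_{k-1}}\dots u_{\a_0}\xi=g_k^{-1}\infty\ne\infty$, so $\a_{k-1}$ is determined by the other coordinates. Hence
\[
    \rho(\mu)\le N^k/|S|\le N^{-k\d}\le p^{-\d/60}\,.
\]
Lemma \ref{l:machine} and \eqref{f:theta} give $\theta\le2p^{-\zeta}$ with $\zeta=\zeta(\d)>0$. Finally, $N^{k(1+\d)}\le|S|\le N^{k+1}$ forces $k\le1/\d$. Thus $|S|\le p^{2/\d}$ and $\theta\le2|S|^{-\d\zeta/2}$.
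\end{proof}

\noindent{\it Proof of Theorems \ref{t:S} and \ref{t:intr}.}
There are $t_1,t_2\in\F_p$ with $gx=t_1-1/(c^2(x+t_2))$. After shifting $A$ and $B$ we can therefore assume that $gx=-s/(rx)$. The matrix $(0,-s\,|\,r,0)$ has determinant $rs\equiv(sc)^2$ and norm at most $L$, so $g$ now has height at most $L$. Replacing $\beta$ by $N+1-\beta$ and shifting $B$ once more, we turn \eqref{f:eq} into $u_\beta gu_\a a=b$, without changing $|S|$ or $\D(S)$. The two cases of Theorem \ref{t:intr} are then Corollary \ref{c:large} and Theorem \ref{t:main} with $k=1$. Theorem \ref{t:S} follows from the first case.
\hfill$\Box$

\medskip

Shkredov asked whether the hypothesis $|S|\ge N^{k(1+\d)}$ of \cite[Theorem 9]{S} can be weakened to $|S|\ge N^\d$. It can, for every $k$.

\begin{corollary}\label{c:question}
Let $\d\in(0,1]$, $\d_*\in(0,1)$ and $N\le p^{1/(60k)}$. Suppose that $S\subseteq[N]^{k+1}$ satisfies $|S|\ge N^\d$ and $\D(S)\le|S|^{\d_*}$. Then \eqref{f:main} holds with $\kappa>0$ depending only on $\d(1-\d_*)/k$.
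\end{corollary}

Indeed, $\D(S)/|S|\le N^{-\d(1-\d_*)}$, so Theorem \ref{t:main} applies with $\d(1-\d_*)/k$ in place of $\d$.

\begin{remark}
Neither the condition on $\D(S)$ nor the condition on $N$ can simply be omitted from Corollary \ref{c:question}. Consider \eqref{f:eq} with $gx=-1/x$. For $N\le p^{1/60}$, $S=[N]\times\{1\}$, $A=[N]$ and $B=g([2N])-1$ we have $\I=N^2$, while $|S|\sqrt{|A||B|}=\sqrt2N^2$ and the main term is $2N^3/p$. For $N=p-1$, $S=\{(\a,\beta):\a\beta\equiv-1\pmod p\}$ and $A=B=\{0\}$ we have $\D(S)=1$ and $\I=|S|$. In both examples there is no power saving.
\end{remark}

\end{document}
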